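\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\test}{\mathcal{D}}
\newcommand{\Four}{\mathcal{F}}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\GS}{\Gen_\Sch}
\newcommand{\GenR}{\widetilde\R}
\newcommand{\csub}{\subset\subset}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sh}[1]{|#1|_{\mathrm e}}
\newcommand{\nss}[1]{\|#1\|_{ss}}
\newcommand{\nw}[1]{\|#1\|_{w}}
\newcommand{\ns}{\mathrm{ns}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Pointwise criteria for weak equality and regularity of Colombeau generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
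\maketitle

\begin{abstract}
We characterize equality in the sense of generalized tempered distributions by point values, without any condition on supports: $u\in\GS(\R^d)$ annihilates $\Sch(\R^d)$ iff $u=v+w$, where $v$ and $\widehat w$ vanish at all slow scale points. This disproves a conjecture of Vernaeve. The decomposition is linear and explicit, preserves the order of vanishing exactly, and extends to $\Gen_\tau(\R^d)$ and $\Gen(\GenR^d)$.
We determine which families of metaplectic operators can replace the identity and the Fourier transform, both here and in the pointwise characterization of $\GS^\infty(\R^d)$.
Further, we show that $\Gen^\infty$-regularity can be tested at near-standard points with the iterates of one constant coefficient operator iff that operator is hypoelliptic. Finally, we answer a question of Vernaeve on microlocal regularity on sharp neighbourhoods: his condition characterizes sublinear, not regular, generalized functions.
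\end{abstract}

\section{Introduction}
Elements of the Colombeau algebras \cite{Col,GKOS,O92} are determined by their values at generalized points \cite{OK}. These algebras also carry a weaker equality, which is the one that corresponds to distribution theory: $u$ is zero \emph{in the sense of generalized tempered distributions} if $\int u\phi=0$ for each $\phi\in\Sch(\R^d)$. It is natural to ask how this can be read off from point values.

For compactly supported $u$, Vernaeve \cite[Thm.~4.2]{Vw} showed that $u$ is weakly zero iff $\widehat u$ vanishes at all slow scale points. In \cite[Thm.~4.6]{V}, he extended this to slow scale supported $u$ and, dually, to $u$ with slow scale spectrum. For general $u\in\GS(\R^d)$ he obtained a sufficient condition: $u=v+w$, where $v$ and $\widehat w$ vanish at all slow scale points \cite[Thm.~4.4]{V}. He conjectured that it is not necessary \cite[Conj.~4.5]{V}. We know of no later work on this conjecture.

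Our main result is that the condition is necessary. In section \ref{sec_phase}, we compare the action of $u$ on test functions with the point values of its short-time Fourier transform. In section \ref{sec_gtd}, we deduce that for one explicit operator $P$,
\[
u=Pu+\Four^{-1}P\widehat u,\qquad
\sup_{\phi\in\Sch}\Big|\int u\phi\,\Big|_{\mathrm e}=\sup_{\tilde x\text{ slow scale}}\max\big(\sh{Pu(\tilde x)},\sh{P\widehat u(\tilde x)}\big),
\]
where $\sh{\cdot}$ is the sharp norm (Theorem \ref{thm_main}). The case in which both sides of the second identity vanish disproves the conjecture (Corollary \ref{cor_conj}). The decomposition extends to $\Gen(\GenR^d)$, and in particular to all tempered generalized functions (Theorem \ref{thm_all}). The pair $(\mathrm{id},\Four)$ can be replaced by a finite family of metaplectic operators iff the associated Lagrangian planes have trivial intersection. The same condition governs the characterization of $\GS^\infty(\R^d)$ in \cite[Thm.~3.13]{V} (Theorem \ref{thm_meta}).

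In section \ref{sec_iterates}, we strengthen the equality $\dot\Gen^\infty(\Omega)=\Gen^\infty(\Omega)$ of \cite[Thm.~5.8]{V}. That theorem requires a common bound on all derivatives at each near-standard point. By \cite[Thm.~3.4]{Vt}, it also suffices that the sharp norms of all derivatives grow subexponentially with the order, uniformly on compact sets. We show that subexponential growth of $\sh{\Delta^ku(\tilde x)}$ alone is enough, at near-standard points and along a subsequence that may depend on the point. The constant coefficient operators that can replace $\Delta$ are exactly the hypoelliptic ones (Theorem \ref{thm_iterates}).

In section \ref{sec_micro}, we treat the other problem left open in \cite{V}. It asks whether a microlocal condition on sharp neighbourhoods, imposed in all directions, implies regularity on a sharp neighbourhood. The later theory \cite{Vm} leaves the sharp scale aside and uses the larger slow scale neighbourhoods. We show that the answer is negative and identify the functions satisfying the condition (Theorem \ref{thm_micro}). Those that satisfy it everywhere are the sublinear generalized functions of \cite{AFJ,PSV2}.

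\section{Preliminaries}
Throughout, $\Omega\subseteq\R^d$ is open and nonempty, $\Sch=\Sch(\R^d)$, $\jb{x}=(1+|x|^2)^{1/2}$ and
\[q_k(\phi)=\max_{|\alpha|\le k}\sup_y\jb{y}^k|\partial^\alpha\phi(y)|.\]
We often use $\jb{x+y}\le\sqrt2\jb{x}\jb{y}$. Constants $C$ never depend on $\eps$. We fix $\chi\in\test(\R^d)$ with support in the unit ball and $\chi(y)=1$ for $|y|\le1/2$. The Fourier transform $\Four u=\widehat u$ is normalized to be unitary; the normalization has no effect on sharp norms.

Our notation for generalized functions is that of \cite{V}. A net $(c_\eps)_{\eps\in(0,1)}$ is \emph{moderate} if $|c_\eps|\le\eps^{-N}$ for some $N$ and small $\eps$. Its sharp norm is $\sh{c}=\inf\{e^{-t}:|c_\eps|\le\eps^t\text{ for small }\eps\}$, and it is \emph{negligible} if $\sh c=0$. The sharp norm satisfies the ultrametric inequality. The set $\GenR^d$ consists of the moderate nets in $\R^d$ modulo the negligible ones, $\rho=[(\eps)_\eps]$, and $\widetilde\Omega_c$ is the set of points represented in a compact subset of $\Omega$. A point $\tilde x$ is of \emph{slow scale} ($\tilde x\in\GenR^d_{ss}$) if $\sh{\tilde x}\le1$, and of \emph{fast scale} ($\tilde x\in\GenR^d_{fs}$) if $|\tilde x|\ge\rho^{-a}$ for some $a>0$. We write $\tilde x\approx x_0$ if $x_\eps\to x_0$. The set of \emph{near-standard} points is $\ns(\Omega)=\{\tilde x:\tilde x\approx x_0\text{ for some }x_0\in\Omega\}$.

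The algebras $\Gen(\Omega)$, $\GS=\GS(\R^d)$ and $\Gen(\GenR^d)$ consist of the nets of smooth functions for which, respectively, all of
\[
\sup_K|\partial^\alpha u_\eps|\ \ (K\csub\Omega),\qquad q_k(u_\eps),\qquad \sup_{|y|\le\eps^{-m}}|\partial^\alpha u_\eps(y)|\ \ (m\in\N)
\]
are moderate, modulo the nets for which they are all negligible. We have $u\in\Gen^\infty(\Omega)$ if the exponent $N$ can be chosen independently of $\alpha$ on each $K$, and $u\in\GS^\infty$ if it can be chosen independently of $k$. By $\Gen_c(\R^d)$ and $\Gen_\tau(\R^d)$ we denote the compactly supported and the tempered generalized functions. Then $\Gen_c(\R^d)\subset\GS\subset\Gen_\tau(\R^d)\subset\Gen(\GenR^d)$ \cite[Prop.~3.4]{V}. Elements of $\GS$ are always represented by nets with moderate $q_k(u_\eps)$. Continuous linear maps between Schwartz spaces act on them via representatives.

Let $\Gen_{ss}$ be the set of $u\in\Gen(\GenR^d)$ that vanish on $\GenR^d_{fs}$. By \cite[Thm.~3.12]{V}, it is an ideal with $\GS^\infty\subset\Gen_{ss}\subset\GS$, and $u\in\GS$ belongs to it iff
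\begin{equation}\label{eq_ss}
(\exists N)(\forall k)\big(\sup_y\jb{y}^k|u_\eps(y)|\le\eps^{-N}\text{ for small }\eps\big).
\end{equation}
In particular, $\int u\phi$ is defined for all $u\in\Gen(\GenR^d)$ and $\phi\in\Sch$, because $u\phi\in\Gen_{ss}$. For tempered $u$, this is the usual integral.

We use two standard devices, both of which occur in \cite{V}.
\begin{enumerate}
\item[(S)] If $y_\eps\in B_\eps$ satisfy $|f_\eps(y_\eps)|\ge\frac12\sup_{B_\eps}|f_\eps|$ and represent a point $\tilde y$ in the domain of $f$, then the net $(\sup_{B_\eps}|f_\eps|)_\eps$ has sharp norm $\sh{f(\tilde y)}$. Thus bounds at all generalized points of $(B_\eps)_\eps$ yield uniform bounds.
\item[(I)] If countably many sets $I_k\subseteq(0,1)$ accumulate at $0$, we can successively choose pairwise distinct $\eps_{k,j}\in I_k$, each as small as we wish. Values prescribed at the $\eps_{k,j}$ can then be combined into one net.
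\end{enumerate}

\section{Point values in phase space}\label{sec_phase}
\begin{df}
For $u\in\Gen(\GenR^d)$, let
\[
\nss{u}=\sup_{\tilde x\in\GenR^d_{ss}}\sh{u(\tilde x)},\qquad \nw{u}=\sup_{\phi\in\Sch}\Big|\int u\phi\,\Big|_{\mathrm e}.
\]
Further, let $\mathcal Z=\{u\in\GS:\nss u=0\}$ and $\mathcal K=\{u\in\GS:\nw u=0\}$.
\end{df}
Both quantities satisfy the ultrametric inequality and are finite on $\GS$. The Baire argument in the next lemma goes back to \cite{PSV1} and \cite[\S3]{Vw}.

\begin{lemma}\label{lem_bounds}
Let $f\in\GS$ and $t\in\R$.
\begin{enumerate}
\item If $\nss f<e^{-t}$, then there is $k$ such that, for small $\eps$, $|f_\eps(x)|\le\eps^t\jb{x}^k$ for all $x$.
\item If there are $C$, $k$ such that, for small $\eps$, $|f_\eps(x)|\le C\eps^t\jb x^k$ for all $x$, then $\nss f\le e^{-t}$.
\item If $\nw f<e^{-t}$, then there are $C$, $k$ such that, for small $\eps$, $|\int f_\eps\phi|\le C\eps^tq_k(\phi)$ for all $\phi\in\Sch$.
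\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise there are $\eps_k$, strictly decreasing to $0$, and $x_k$ with $|f_{\eps_k}(x_k)|>\eps_k^t\jb{x_k}^k$. Since $\sup|f_\eps|\le\eps^{-N}$ for some $N$ and small $\eps$, we get $\jb{x_k}\le\eps_k^{-(N+t)/k}$ for large $k$. So the net equal to $x_k$ at $\eps_k$, and to $0$ elsewhere, represents a slow scale point $\tilde x$. But $\sh{f(\tilde x)}\ge e^{-t}$, a contradiction.

(2) At a slow scale point, $C\jb{x_\eps}^k\le\eps^{-a}$ for each $a>0$ and small $\eps$.

(3) The sets $\{\phi\in\Sch:|\int f_\eps\phi|\le\eps^t\text{ for all }\eps\le1/j\}$, $j\ge2$, are closed and absolutely convex, and they cover $\Sch$. By Baire's theorem, one of them is a neighbourhood of $0$.
\end{proof}

We recall the short-time Fourier transform. For $z=(x,\xi)\in\R^{2d}$, let
\[
T_z\phi(y)=e^{i\xi\cdot y}\phi(y-x),\qquad g(y)=\pi^{-d/4}e^{-|y|^2/2},\qquad Vu(z)=\int u\,\overline{T_zg}.
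\]
The map $V:\Sch(\R^d)\to\Sch(\R^{2d})$ is continuous, and $u=(2\pi)^{-d}\int Vu(z)T_zg\,dz$ for $u\in\Sch$ \cite[\S3.2, \S11.2]{Gro}. For a measurable set $E\subseteq\R^{2d}$, we consider the localization operator \cite{Dau}
\[P_Eu=(2\pi)^{-d}\int_EVu(z)\,T_zg\,dz.\]
By Leibniz' rule, $q_k(T_zg)\le C_k\jb z^{2k}$. Hence the integral converges in $\Sch$, and
\begin{equation}\label{eq_PE}
q_k(P_Eu)\le C_k\sup_{z\in E}\jb z^{2k+2d+1}|Vu(z)|.
\end{equation}
So $P_E$ is continuous on $\Sch$ and acts on $\GS$.

\begin{df}
A unitary operator $U$ on $L^2(\R^d)$ is \emph{metaplectic} if it restricts to a topological automorphism of $\Sch$ and, for some symplectic matrix $S$, satisfies $UT_z=c(z)T_{Sz}U$ with $|c(z)|=1$ for all $z$. We write $A_Uz\in\R^d$ for the first $d$ coordinates of $Sz$.
\end{df}
Every symplectic matrix occurs in this way \cite[Ch.~4]{Fol}, and $\ker A_U$ is a Lagrangian plane. For $U=\mathrm{id}$, $\Four$ and $e^{is\Delta/2}$, we have $A_Uz=x$, $\xi$ and $x+s\xi$, respectively. We will use that
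\begin{equation}\label{eq_cov}
|(UT_zg)(y)|=|(Ug)(y-A_Uz)|.
\end{equation}

\begin{lemma}\label{lem_key}
Let $u\in\GS$ and let $U$ be metaplectic.
\begin{enumerate}
\item $\nss{Vu}\le\nw u\le\nss{Uu}$.
\item If $E$ is measurable and $|z|\le C|A_Uz|$ on $E$, then $\nss{UP_Eu}\le\nss{Vu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\nw u<e^{-t}$. Lemma \ref{lem_bounds}(3) with $\phi=\overline{T_zg}$ gives $|Vu_\eps(z)|\le C\eps^t\jb z^{2k}$ for all $z$ and small $\eps$. Hence $\nss{Vu}\le e^{-t}$. Next, let $\nss{Uu}<e^{-t}$. By lemma \ref{lem_bounds}(1), for $\phi\in\Sch$ and small $\eps$,
\[
\Big|\int u_\eps\overline\phi\,\Big|=\Big|\int Uu_\eps\,\overline{U\phi}\,\Big|\le\eps^t\int\jb y^k|U\phi(y)|\,dy.
\]
Hence $\nw u\le e^{-t}$.

(2) Let $\nss{Vu}<e^{-t}$, so that $|Vu_\eps(z)|\le\eps^t\jb z^k$ for some $k$, all $z$ and small $\eps$. Put $l=k+2d+1$. For $z\in E$ and $y\in\R^d$, we have $\jb z\le C\jb{A_Uz}\le C'\jb y\jb{y-A_Uz}$. As $Ug\in\Sch$, it follows that
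\[\jb z^l\,|(Ug)(y-A_Uz)|\le C\jb y^l.\]
The operator $U$ commutes with the integral defining $P_E$. So \eqref{eq_cov} yields
\[
|UP_Eu_\eps(y)|\le\eps^t\int_E\jb z^k|(Ug)(y-A_Uz)|\,dz\le C\eps^t\jb y^l\int_{\R^{2d}}\jb z^{-2d-1}\,dz.
\]
By lemma \ref{lem_bounds}(2), $\nss{UP_Eu}\le e^{-t}$.
\end{proof}

\section{Equality in the sense of generalized tempered distributions}\label{sec_gtd}
Let $H=\{(x,\xi):|\xi|\le|x|\}$ and $P=P_H$. With $J(x,\xi)=(\xi,-x)$, we have $\Four T_zg=e^{ix\cdot\xi}T_{Jz}g$. By Parseval's formula, $Vu(z)\,\Four T_zg=V\widehat u(Jz)\,T_{Jz}g$. Since $J$ preserves measure and maps $H^c$ onto $H$ up to a null set,
\begin{equation}\label{eq_split}
\Four P_{H^c}u=P\widehat u,\qquad\text{and therefore}\qquad u=Pu+\Four^{-1}P\widehat u.
\end{equation}

\begin{thm}\label{thm_main}
For each $u\in\GS$,
\begin{align*}
\nw u=\nss{Vu}&=\max\big(\nss{Pu},\nss{P\widehat u}\big)\\
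&=\min\big\{\max(\nss v,\nss{\widehat w}):\ v,w\in\GS,\ u=v+w\big\}.
\end{align*}
\end{thm}
\begin{proof}
If $u=v+w$, then lemma \ref{lem_key}(1), with $U=\mathrm{id}$ and $U=\Four$, gives
\[\nw u\le\max(\nw v,\nw w)\le\max(\nss v,\nss{\widehat w}).\]
Now take $v=Pu$ and $w=P_{H^c}u$, so that $\widehat w=P\widehat u$. We have $|z|\le\sqrt2|x|$ on $H$ and $|z|\le\sqrt2|\xi|$ on $H^c$. By lemma \ref{lem_key},
\[\max(\nss v,\nss{\widehat w})\le\nss{Vu}\le\nw u.\]
So equality holds throughout for this decomposition.
\end{proof}

\begin{cor}\label{cor_conj}
For $u\in\GS$, the following are equivalent:
\begin{enumerate}
\item $\int u\phi=0$ for each $\phi\in\Sch$
\item $Vu(\tilde z)=0$ for each $\tilde z\in\GenR^{2d}_{ss}$
\item $Pu(\tilde x)=P\widehat u(\tilde x)=0$ for each $\tilde x\in\GenR^d_{ss}$
\item $u=v+w$ with $v,w\in\GS$ and $v(\tilde x)=\widehat w(\tilde x)=0$ for each $\tilde x\in\GenR^d_{ss}$.
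\end{enumerate}
In particular, \cite[Conj.~4.5]{V} is false.
\end{cor}

This contains \cite[Thm.~4.6]{V}. Indeed, let $u\in\Gen_{ss}\cap\mathcal K$. By \eqref{eq_ss}, $|Vu_\eps(x,\xi)|\le C_k\eps^{-N}\jb x^{-k}$ for each $k$ and small $\eps$, so $Pu\in\GS^\infty$ by \eqref{eq_PE}. Also $Pu\in\mathcal Z$. Multiplying the bounds in \eqref{eq_ss} and lemma \ref{lem_bounds}(1) shows that $Pu=0$. Hence $\widehat u=P\widehat u\in\mathcal Z$. The dual statement follows by Fourier transformation.

No decay of $u$ is needed for the decomposition.

\begin{thm}\label{thm_all}
For each $u\in\Gen(\GenR^d)$,
\[
\nw u=\min\big\{\max(\nss v,\nss{\widehat w}):\ v\in\Gen(\GenR^d),\ w\in\GS,\ u=v+w\big\}.
\]
The minimum is attained by a decomposition that is linear in $u$. In particular, $u\in\Gen_\tau(\R^d)$ is zero in the sense of generalized tempered distributions iff $u=v+w$, where $v\in\Gen_\tau(\R^d)$, $w\in\GS$, and $v$, $\widehat w$ vanish on $\GenR^d_{ss}$.
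\end{thm}
\begin{proof}
Let $\kappa_\eps(y)=\chi(\eps y)$. Then $\kappa=1$ on $\GenR^d_{ss}$, $\kappa\phi=\phi$ for each $\phi\in\Sch$, and $\kappa v\in\GS$ for each $v\in\Gen(\GenR^d)$. Hence
\[\nw v=\nw{\kappa v}\le\nss{\kappa v}=\nss v.\]
As before, this shows that $\nw u\le\max(\nss v,\nss{\widehat w})$ for every decomposition. Theorem \ref{thm_main}, applied to $\kappa u$, gives equality for $w=P_{H^c}(\kappa u)$ and $v=P(\kappa u)+(1-\kappa)u$. If $u$ is tempered, then so is $v=u-w$.
\end{proof}

Corollary \ref{cor_conj} says that $\mathcal K=\mathcal Z+\Four^{-1}\mathcal Z$, while \cite[Thm.~3.13]{V} says that $\GS^\infty=\Gen_{ss}\cap\Four^{-1}\Gen_{ss}$. Both identities come from the transversality of the planes $x=0$ and $\xi=0$.

\begin{thm}\label{thm_meta}
Let $U_1,\dots,U_r$ be metaplectic and $A_j=A_{U_j}$. The following are equivalent:
\begin{enumerate}
\item $\bigcap_j\ker A_j=\{0\}$
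\item $\mathcal K=\sum_jU_j^{-1}\mathcal Z$
\item $\GS^\infty=\bigcap_jU_j^{-1}\Gen_{ss}$.
\end{enumerate}
In this case, $\nw u=\min\{\max_j\nss{U_ju_j}:u_j\in\GS,\ u=\sum_ju_j\}$ for each $u\in\GS$.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: By (1), $|z|\le C\max_j|A_jz|$. Partition $\R^{2d}$ into measurable sets $E_j$ such that $|z|\le C|A_jz|$ on $E_j$. Then $u=\sum_jP_{E_j}u$, and $\nss{U_jP_{E_j}u}\le\nw u$ by lemma \ref{lem_key}. The same lemma gives $\nw u\le\max_j\nss{U_ju_j}$ for every decomposition. This proves the formula for $\nw u$, and hence (2).

$(1)\Rightarrow(3)$: Each $U_j$ is continuous on $\Sch$, so it maps $\GS^\infty$ into $\GS^\infty\subset\Gen_{ss}$. Conversely, let $U_ju\in\Gen_{ss}$ for all $j$. By \eqref{eq_ss} and \eqref{eq_cov}, there is $N$ such that for all $j$, $k$ and small $\eps$,
\begin{align*}
|Vu_\eps(z)|=\Big|\int U_ju_\eps\,\overline{U_jT_zg}\,\Big|
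&\le\eps^{-N}\int\jb y^{-k}|(U_jg)(y-A_jz)|\,dy\\
&\le C_k\eps^{-N}\jb{A_jz}^{-k}.
\end{align*}
Choosing the best $j$ for each $z$, we get $|Vu_\eps(z)|\le C_k\eps^{-N}\jb z^{-k}$. Then \eqref{eq_PE} with $E=\R^{2d}$ shows that $u\in\GS^\infty$.

$(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$: Suppose that $z_0\ne0$ and $A_jz_0=0$ for all $j$. Let $f_\eps=T_{z_0/\eps}\,g$. Then $f\in\GS$ and $\int|f|^2=1$. For $\phi\in\Sch$, the net $\int\phi\overline{f_\eps}=V\phi(z_0/\eps)$ is negligible, so $f\in\mathcal K$. By \eqref{eq_cov}, $|U_jf_\eps|=|U_jg|$.

If $U_jv\in\mathcal Z$, then $|\int v_\eps\overline{f_\eps}|\le\int|U_jv_\eps|\,|U_jg|$ is negligible by lemma \ref{lem_bounds}(1). As $\int f\overline f=1$, we conclude that $f\notin\sum_jU_j^{-1}\mathcal Z$. So (2) fails.

By \eqref{eq_ss}, $U_jf\in\Gen_{ss}$ for all $j$. If $f$ belonged to $\GS^\infty$, lemma \ref{lem_bounds}(3) with $\phi=\overline{f_\eps}$ would give $1\le C_t\eps^{t-N}$ for a fixed $N$, each $t$ and small $\eps$. This is absurd, so (3) fails.
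\end{proof}

Thus a single operator never suffices, whereas $\Four$ can be replaced by the Schr\"odinger propagator $e^{is\Delta/2}$ for any real $s\ne0$.

\section{Pointwise $\Gen^\infty$-regularity by means of iterates}\label{sec_iterates}
By \cite[Cor.~5.5]{V}, $u\in\dot\Gen^\infty(\Omega)$ iff $\sup_\alpha\sh{\partial^\alpha u(\tilde x)}<\infty$ for each $\tilde x\in\ns(\Omega)$. The equality $\dot\Gen^\infty(\Omega)=\Gen^\infty(\Omega)$ is therefore a consequence of the next theorem with $L=\Delta$. The theorem is modelled on the classical results on iterates \cite{Kom,KN,NZ}.

Let $p$ be a nonconstant polynomial and $L=p(-i\partial)$. We use two facts from \cite[Thms.~11.1.1, 11.1.3]{Hor}. If $L$ is hypoelliptic, there is $\delta\in(0,1]$ such that
\begin{equation}\label{eq_hypo}
|\partial^\beta p(\xi)|\le C|\xi|^{-\delta|\beta|}|p(\xi)|\quad\text{for all $\beta$ and large }|\xi|.
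\end{equation}
If $L$ is not hypoelliptic, $p$ has an unbounded sequence of complex zeros with bounded imaginary parts.

\begin{thm}\label{thm_iterates}
The following are equivalent:
\begin{enumerate}
\item $L$ is hypoelliptic
\item $\Gen^\infty(\Omega)=\big\{u\in\Gen(\Omega):\ \liminf\limits_{k\to\infty}\sh{L^ku(\tilde x)}^{1/k}\le1\text{ for each }\tilde x\in\ns(\Omega)\big\}$.
\end{enumerate}
The constant $1$ in (2) cannot be increased.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: The inclusion $\subseteq$ is clear. Let $u$ belong to the right-hand side. Fix $x_0\in\Omega$, and put $b(f)=\sup_{\tilde x\approx x_0}\sh{f(\tilde x)}<\infty$ for $f\in\Gen(\Omega)$.

(i) We show that $\liminf_kb(L^ku)^{1/k}\le1$. If not, there are $a>0$ and, for all large $k$, points $\tilde x^k\approx x_0$ with $\sh{L^ku(\tilde x^k)}>e^{ak}$. By (I), we find pairwise distinct $\eps_{k,j}<1/j$ such that, for $\eps=\eps_{k,j}$,
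\[|L^ku_\eps(x^k_\eps)|>\eps^{-ak}\quad\text{and}\quad|x^k_\eps-x_0|<1/(k+j).\]
Let $y_\eps=x^k_\eps$ for $\eps=\eps_{k,j}$, and $y_\eps=x_0$ for all other $\eps$. For each $\eta>0$, only finitely many $y_\eps$ have distance more than $\eta$ from $x_0$. So $\tilde y\approx x_0$. But $\sh{L^ku(\tilde y)}\ge e^{ak}$ for all large $k$, contradicting the hypothesis.

(ii) We show that $b(\partial^\alpha u)\le b(u)$ for each $\alpha$. Multiplying by a cut-off function equal to $1$ near $x_0$ does not change these numbers or the $b(L^ku)$. So in this step we may assume that $u\in\Gen_c(\R^d)$. Fix $a>0$ and $k$ with $\delta k>|\alpha|+d$, and write $R=\eps^{-a}$. Taking for $\partial^\beta p$ in \eqref{eq_hypo} a nonzero constant, we see that $|p(\xi)|\ge c|\xi|^\delta$ for some $c>0$ and large $|\xi|$. For small $\eps$, we can therefore define
\begin{align*}
F_\eps(y)&=(2\pi)^{-d}\int e^{iy\cdot\xi}(i\xi)^\alpha\chi(\xi/R)\,d\xi,\\
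G_\eps(y)&=(2\pi)^{-d}\int e^{iy\cdot\xi}(i\xi)^\alpha\big(1-\chi(\xi/R)\big)p(\xi)^{-k}\,d\xi.
\end{align*}
Then $\partial^\alpha u_\eps=F_\eps*u_\eps+G_\eps*L^ku_\eps$, and $F_\eps(y)=R^{d+|\alpha|}F(Ry)$ for a fixed $F\in\Sch$. By \eqref{eq_hypo}, the derivative of order $\beta$ of $\xi^\alpha(1-\chi(\xi/R))p(\xi)^{-k}$ is $O(|\xi|^{|\alpha|-\delta k-\delta|\beta|})$, uniformly in $R$. It vanishes for $|\xi|<R/2$. Integration by parts gives
\[|y^\beta G_\eps(y)|\le C_\beta R^{|\alpha|+d-\delta k-\delta|\beta|}\quad\text{for all }\beta.\]
Consequently, $F_\eps$ and $G_\eps$ are uniformly negligible on $|y|\ge R^{-\delta/2}$. Since $u_\eps$ and $L^ku_\eps$ have moderate $L^1$-norms, that region makes a negligible contribution to the convolutions. On $|y|\le R^{-\delta/2}$, the two kernels have $L^1$-norms $O(R^{|\alpha|})$ and $O(R^{|\alpha|+d-\delta k})$. If $x_\eps\to x_0$, then each net in the balls $|y-x_\eps|\le R^{-\delta/2}$ also tends to $x_0$. Hence, by (S),
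\[
b(\partial^\alpha u)\le\max\big(e^{a|\alpha|}b(u),\ e^{a(|\alpha|+d-\delta k)}b(L^ku)\big).
\]
By (i), $b(L^ku)\le e^{a\delta k/2}$ for infinitely many $k$. Let $k\to\infty$ along these values, and then let $a\to0$.

(iii) We finish by compactness, as in \cite[Thm.~5.8]{V}. Let $K\csub\Omega$. Choose $N$ such that $|u_\eps|\le\eps^{-N}$ on a compact neighbourhood of $K$, for small $\eps$. Suppose that $|\partial^\alpha u_{\eps_j}(x_j)|>\eps_j^{-N-1}$ for some $\alpha$, some $\eps_j$ strictly decreasing to $0$ and some $x_j\in K$. We may assume that $x_j\to x_0\in K$. For this $x_0$, we get $b(\partial^\alpha u)\ge e^{N+1}>b(u)$, contradicting (ii). Thus $u\in\Gen^\infty(\Omega)$.

$(2)\Rightarrow(1)$: If $L$ is not hypoelliptic, take zeros $\zeta_j$ of $p$ with bounded imaginary parts and $1<|\zeta_j|$ strictly increasing to $\infty$. Let $u_\eps(y)=e^{i\zeta_j\cdot y}$ for $\eps=1/|\zeta_j|$, and $u_\eps=0$ otherwise. Then $u\in\Gen(\Omega)\setminus\Gen^\infty(\Omega)$ and $Lu=0$.

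Finally, for any $a>0$, the net $\exp(iy_1\eps^{-a})$ represents some $u\notin\Gen^\infty(\Omega)$ with $\sh{L^ku(\tilde x)}^{1/k}\le e^{a\deg p}$ at all points.
\end{proof}

\section{Microlocal regularity on sharp neighbourhoods}\label{sec_micro}
Let $u\in\Gen(\Omega)$ and $\tilde x\in\widetilde\Omega_c$. Recall that $u\in\widetilde\Gen^\infty_{\tilde x}$ if there is $N$ such that $|\partial^\alpha u(\tilde y)|\le\rho^{-N}$ for all $\alpha$ and all $\tilde y$ in a fixed sharp neighbourhood of $\tilde x$. A \emph{direction} is a point $\tilde\xi\in\GenR^d$ with $|\tilde\xi|=1$. A sharp conical neighbourhood of $\tilde\xi$ is a cone that contains one of the sets
\[
\Gamma_n(\tilde\xi)=\big\{\tilde\eta\in\GenR^d:\ |\tilde\eta|\text{ is invertible and }\big|\tilde\eta/|\tilde\eta|-\tilde\xi\big|\le\rho^n\big\}.
\]
The microlocal condition introduced in \cite[\S5]{V} thus reads as follows.
\begin{quote}
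$M(\tilde x,\tilde\xi)$: there are $v\in\Gen_c(\R^d)$ and $n\ge1$ such that $v(\tilde y)=u(\tilde y)$ whenever $|\tilde y-\tilde x|\le\rho^n$, and $\widehat v=0$ on $\Gamma_n(\tilde\xi)\cap\GenR^d_{fs}$.
\end{quote}
By \cite[Cor.~5.12]{V}, each $u\in\widetilde\Gen^\infty_{\tilde x}$ satisfies it in all directions. The converse is the question left open there.

\begin{df}
We call $u$ \emph{sublinear near} $\tilde x$ if there is $n\ge1$ such that for each $\alpha$,
\begin{equation}\label{eq_sub}
\sup_{|y-x_\eps|\le\eps^n}|\partial^\alpha u_\eps(y)|\le\eps^{-n(1+|\alpha|)}\quad\text{for small }\eps.
\end{equation}
\end{df}
Since $n$ may be increased, this does not depend on the representatives.

\begin{thm}\label{thm_micro}
For $u\in\Gen(\Omega)$ and $\tilde x\in\widetilde\Omega_c$, the following are equivalent:
\begin{enumerate}
\item $u$ satisfies $M(\tilde x,\tilde\xi)$ for each direction $\tilde\xi$
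\item $u$ is sublinear near $\tilde x$
\item for each direction $\tilde\xi$, there is $v\in\Gen_c(\R^d)$ such that $v=u$ on a sharp neighbourhood of $\tilde x$ and $\widehat v(\tilde\eta)=0$ whenever $\tilde\eta\cdot\tilde\xi\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
For $n\ge1$, let $\chi_{n,\eps}(y)=\chi((y-x_\eps)/\eps^n)$ and $f_{n,\eps}=\chi_{n,\eps}u_\eps$. For small $\eps$, these nets represent elements of $\Gen_c(\R^d)$. Directions are represented by unit vectors $\xi_\eps$.

$(3)\Rightarrow(1)$: The half-space in (3) contains $\Gamma_1(\tilde\xi)$.

$(2)\Rightarrow(3)$: Take $n$ as in \eqref{eq_sub}, and put $f_\eps=f_{n,\eps}$ and $\lambda=\eps^{-n-1}$. By Leibniz' rule, $\sup|\partial^\alpha f_\eps|\le C_\alpha\eps^{-n(1+|\alpha|)}$ for small $\eps$. Hence $|\widehat{f_\eps}(\eta)|\le C_k\eps^{-n(1+k)}|\eta|^{-k}$ for each $k$, and
\[\nu_\eps:=\sup_{|\eta|\ge\lambda}|\widehat{f_\eps}(\eta)|\le C_k\eps^{k-n}\]
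is negligible. We now move the spectrum of $f_\eps$ without changing its values near $\tilde x$. Let $m=\lceil\log_2(1/\eps)\rceil$, $h_\eps(y)=\exp(-i\lambda\xi_\eps\cdot(y-x_\eps))$ and
\[
v_\eps=\big(1-(1-h_\eps)^m\big)f_\eps=\sum_{j=1}^m(-1)^{j+1}\binom mj h_\eps^jf_\eps.
\]
As $m\le2^m\le2/\eps$, this net represents some $v\in\Gen_c(\R^d)$.

If $|y-x_\eps|\le\eps^{n+2}$ and $\eps$ is small, then $f_\eps(y)=u_\eps(y)$ and $|1-h_\eps(y)|\le\eps$. So $|v_\eps(y)-u_\eps(y)|\le\eps^m|u_\eps(y)|$. Since $m\to\infty$ as $\eps\to0$, we have $v=u$ on a sharp neighbourhood of $\tilde x$.

If $\tilde\eta\cdot\tilde\xi\ge0$, we can add a negligible multiple of $\xi_\eps$ to $\eta_\eps$ to ensure that $\eta_\eps\cdot\xi_\eps\ge0$. Then $|\eta_\eps+j\lambda\xi_\eps|\ge\lambda$ for each $j\ge1$. Hence
\[
|\widehat{v_\eps}(\eta_\eps)|\le\sum_{j=1}^m\binom mj|\widehat{f_\eps}(\eta_\eps+j\lambda\xi_\eps)|\le2\nu_\eps/\eps,
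\]
and $\widehat v(\tilde\eta)=0$.

$(1)\Rightarrow(2)$: We first show that for some $n\ge1$,
\begin{equation}\label{eq_band}
\mu_{n,\eps}:=\sup_{|\eta|\ge\eps^{-3n}}|\widehat{f_{n,\eps}}(\eta)|\quad\text{is negligible}.
\end{equation}
Suppose not. By (I), there are integers $m_n$, pairwise distinct $\eps_{n,j}<1/j$ and vectors $\eta_{n,j}$ such that, for $\eps=\eps_{n,j}$,
\begin{equation}\label{eq_bad}
|\eta_{n,j}|\ge\eps^{-3n}\quad\text{and}\quad|\widehat{f_{n,\eps}}(\eta_{n,j})|>\eps^{m_n}.
\end{equation}
Let $\xi_\eps=\eta_{n,j}/|\eta_{n,j}|$ for $\eps=\eps_{n,j}$, and let $\xi_\eps$ be any unit vector for the other $\eps$. Take $v$ and $n$ as in $M(\tilde x,\tilde\xi)$ for this direction.

By (S), $f_{n,\eps}-\chi_{n,\eps}v_\eps$ is uniformly negligible. It is supported in a fixed compact set, so its Fourier transform is uniformly negligible too. Further, $\widehat{v_\eps}$ is uniformly negligible on
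\[B_\eps=\{\eta:\ |\eta|\ge1/\eps,\ |\eta/|\eta|-\xi_\eps|\le\eps^n\}.\]
This follows from (S) on each of the sets $B_\eps\cap\{|\eta|\le\eps^{-l}\}$, together with a bound $|\widehat{v_\eps}(\eta)|\le\eps^{-N}\jb\eta^{-1}$ for the remaining $\eta$.

Let $s\ge\eps^{-3n}$ and $|\zeta|\le\eps^{-2n}/2$. The direction of $s\xi_\eps-\zeta$ differs from $\xi_\eps$ by at most $2|\zeta|/s\le\eps^n$. So $s\xi_\eps-\zeta\in B_\eps$ for small $\eps$. We write $\Four(\chi_{n,\eps}v_\eps)$ as a convolution and use $|\widehat{\chi_{n,\eps}}(\zeta)|=\eps^{nd}|\widehat\chi(\eps^n\zeta)|$ to obtain
\[
|\Four(\chi_{n,\eps}v_\eps)(s\xi_\eps)|\le\|\widehat\chi\|_{L^1}\sup_{B_\eps}|\widehat{v_\eps}|+\sup_{\R^d}|\widehat{v_\eps}|\int_{|\theta|\ge\eps^{-n}/2}|\widehat\chi(\theta)|\,d\theta.
\]
The right-hand side is negligible and independent of $s$. Hence $\sup_{s\ge\eps^{-3n}}|\widehat{f_{n,\eps}}(s\xi_\eps)|$ is negligible. This contradicts \eqref{eq_bad} as $j\to\infty$, and proves \eqref{eq_band}.

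Now fix $n$ as in \eqref{eq_band}, and $N\in\N$ with $\sup|\widehat{f_{n,\eps}}|\le\eps^{-N}$ for small $\eps$. Splitting the Fourier inversion integral at $|\eta|=\eps^{-3n}$, we get
\[
\sup|\partial^\alpha f_{n,\eps}|\le C\eps^{-N-3n(|\alpha|+d)}+\mu_{n,\eps}^{1/2}\int|\eta|^{|\alpha|}|\widehat{f_{n,\eps}}(\eta)|^{1/2}\,d\eta.
\]
The last integral is moderate because $\widehat{f_n}\in\GS$, so the last term is negligible. Since $f_{n,\eps}=u_\eps$ for $|y-x_\eps|\le\eps^n/2$, estimate \eqref{eq_sub} holds with $N+3nd+1$ in place of $n$.
\end{proof}

A generalized function $u$ is \emph{sublinear} on $\Omega$ \cite{AFJ,PSV2} if for each $\tilde x\in\widetilde\Omega_c$ there is $n$ with $\sh{\partial^\alpha u(\tilde x)}\le e^{n(1+|\alpha|)}$ for all $\alpha$. By \cite[Lemma~2.1]{Vt}, such bounds then hold uniformly on each compact subset of $\Omega$.

\begin{cor}
Let $u\in\Gen(\Omega)$.
\begin{enumerate}
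\item $u$ satisfies $M(\tilde x,\tilde\xi)$ for all $\tilde x\in\widetilde\Omega_c$ and all directions $\tilde\xi$ iff $u$ is sublinear on $\Omega$.
\item Let $\tilde x\in\widetilde\Omega_c$. Then $u\in\widetilde\Gen^\infty_{\tilde x}$ iff $u$ satisfies $M(\tilde x,\tilde\xi)$ for all directions $\tilde\xi$ and $\sup_\alpha\sh{\partial^\alpha u(\tilde x)}<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Combine theorem \ref{thm_micro} with the lemma just quoted.

(2) If $u\in\widetilde\Gen^\infty_{\tilde x}$, then $u$ is sublinear near $\tilde x$ by (S), and both conditions hold. Conversely, assume \eqref{eq_sub}, and let $\sh{\partial^\beta u(\tilde x)}<e^N$ for all $\beta$, with $N\in\N$. Given $\alpha$, put $k=n(1+|\alpha|)$. For $|y-x_\eps|\le\eps^{n+1}$ and small $\eps$, Taylor's formula gives
\[
|\partial^\alpha u_\eps(y)|\le\sum_{|\beta|<k}|\partial^{\alpha+\beta}u_\eps(x_\eps)|+C\eps^{(n+1)k-n(1+|\alpha|+k)}\le\eps^{-N-1},
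\]
since the exponent in the remainder term is $0$.
\end{proof}

\begin{ex}
Let $u_\eps(y)=e^{iy_1/\eps}$. Then $u$ is sublinear, so it satisfies $M(\tilde x,\tilde\xi)$ at all points and in all directions. But $\sh{\partial_1^ku(\tilde x)}=e^k$, so $u\notin\widetilde\Gen^\infty_{\tilde x}$ for every $\tilde x$. Hence the converse of \cite[Cor.~5.12]{V} is false.
\end{ex}

Likewise, the regularization $T*\eps^{-d}\phi(\cdot/\eps)$, $\phi\in\Sch$, of a compactly supported distribution $T$ is sublinear. So condition $M$ detects none of the singularities of $T$. The condition is nevertheless not empty. For $u_\eps(y)=\sum_{k\ge1}\eps^{k^2}\exp(iy_1\eps^{-k})$, the term $k=j$ dominates in $\partial_1^{2j}u_\eps$. Hence $\sh{\partial_1^{2j}u(\tilde x)}=e^{j^2}$ for $j\ge1$, and at each point $M$ fails in some direction.

\end{document}
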